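\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Optimal bounds for logarithmic Trudinger--Moser suprema]{The optimal uniform lower bound for logarithmic Trudinger--Moser suprema in dimension $N\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 35J20, 35B33}
\keywords{Trudinger--Moser inequality; logarithmic weights; best constants; extremal functions; double exponential growth}

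\begin{abstract}
Let $M_N(\beta)|B|$ be the critical Calanchi--Ruf supremum on the unit ball $B\subset\R^N$ for the weight $(-\log|x|)^{\beta(N-1)}$. De Oliveira, do \'O and Ponciano showed that $M_N(\beta)>2N-\frac25$ for $N\ge3$ and $0\le\beta<1$. We prove that $\frac52N-1<M_N(\beta)<\frac{29}{10}N+1$ for all $N\ge2$, and we identify the best lower bound that is uniform in $\beta$ as the maximum of a limiting problem at $\beta=1$. We also find the exact rate of growth in the dimension: $L(\beta)(N-1)<M_N(\beta)\le L(\beta)N+1$, where $L(\beta)$ is the value of a dimension-free variational problem. Extremals are shown to exist for every $\beta\in(-\infty,1]$, and also for the critical double exponential inequality of Calanchi and Ruf.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $B$ be the unit ball of $\R^N$, $N\ge2$, and let $\omega_{N-1}$ be the area of its boundary. By the theorem of Trudinger \cite{Trudinger} and Moser \cite{Moser}, the integral of $\exp(\alpha|u|^{N/(N-1)})$ is bounded on the unit ball of $W^{1,N}_0(B)$ exactly when $\alpha\le N\omega_{N-1}^{1/(N-1)}$. Carleson and Chang \cite{CC} proved that the critical supremum is attained. Their theorem was extended to general domains in \cite{Flucher,Lin} and, in its one-dimensional form, to real exponents in \cite{HL}.

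We study the weighted version due to Calanchi and Ruf \cite{CR2,CRN}. For $\beta<1$, let $w_\beta=(-\log|x|)^{\beta(N-1)}$, and let $W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ be the completion of the radial functions of $C_0^\infty(B)$ in the norm $\|u\|_{w_\beta}=(\int_B|\nabla u|^Nw_\beta\dd x)^{1/N}$. Put
\[
\gamma_{N,\beta}=\frac N{(N-1)(1-\beta)},\qquad
\alpha_{N,\beta}=N\Big[(1-\beta)\,\omega_{N-1}^{\frac1{N-1}}\Big]^{\frac1{1-\beta}},
\]
and
\begin{equation}\label{eq:M}
M_N(\beta)=\frac{\MT_N(\alpha_{N,\beta},\beta)}{|B|}
=\sup_{u\in W^{1,N}_{0,\mathrm{rad}}(B,w_\beta),\ \|u\|_{w_\beta}\le1}\frac1{|B|}\int_Be^{\alpha_{N,\beta}|u|^{\gamma_{N,\beta}}}\dd x .
\end{equation}
For $0\le\beta<1$, Calanchi and Ruf proved that $M_N(\beta)$ is finite and that $\alpha_{N,\beta}$ cannot be increased. Nguyen \cite{Nguyen} showed that $M_N$ is nonincreasing on $[0,1)$. Roy \cite{Roy2,RoyN} and Nguyen bounded the concentration level by $1+e^{1+\frac12+\dots+\frac1{N-1}}$ and obtained extremals for small $\beta$. The whole interval $[0,1)$ was reached recently through the uniform estimates
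\begin{equation}\label{eq:old}
M_2(\beta)>\frac{2267}{600}\qquad\text{and}\qquad M_N(\beta)>2N-\frac25\quad(N\ge3),
\end{equation}
due to de Oliveira \cite{O} and to de Oliveira, do \'O and Ponciano \cite[Theorem~1.1]{OOP}, respectively. For $\beta=0$ alone, Tang \cite{Tang} proved that $2.15(N-1)\le M_N(0)\le36N-35$, with the upper bound $11.5N-10.5$ for large $N$. Li and Sun \cite{LS} found, with computer assistance, that $M_2(0)=4.402732\ldots$

Our first result improves \eqref{eq:old}, as well as both of Tang's bounds.

\begin{theorem}\label{thm:explicit}
For every $N\ge2$ and every $0\le\beta<1$,
\[
\Big(\frac52N-1\Big)|B|<\MT_N(\alpha_{N,\beta},\beta)<\Big(\frac{29}{10}N+1\Big)|B|.
\]
\end{theorem}

The optimal bounds are given by two limiting problems. The first corresponds to $\beta=1$. Set
\begin{equation}\label{eq:M1}
M_N(1)=\sup_\phi\int_0^\infty e^{\phi(t)^{\frac N{N-1}}-t}\dd t,
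\end{equation}
where $\phi$ runs over the positive, nondecreasing, locally absolutely continuous functions on $(0,\infty)$ such that
\begin{equation}\label{eq:constraint1}
\frac{\phi(t)^N}{t^{N-1}}\exp\Big(\int_t^\infty\frac{s^{N-1}\phi'(s)^N}{\phi(s)^N}\dd s\Big)\le1\quad\text{for all }t>0.
\end{equation}
The second corresponds to $N=\infty$. For $\beta\le1$, set
\begin{equation}\label{eq:L}
L(\beta)=\sup\Big\{\int_0^\infty e^{x\,g(\log x)}\dd x:\ \int_\tau^\infty e^{(1-\beta)g+g'-1}\le\int_{g(\tau)}^0e^{(1-\beta)y}\dd y\ \text{ for all }\tau\in\R\Big\},
\end{equation}
where $g:\R\to\R$ is locally absolutely continuous.

\begin{theorem}\label{thm:optimal}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] The supremum $M_N(\beta)$ is finite and attained for every $\beta\in(-\infty,1]$, and it is a continuous, strictly decreasing function of $\beta$. In particular,
\[
\MT_N(\alpha_{N,\beta},\beta)>M_N(1)|B|\quad\text{for all }0\le\beta<1,
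\]
and $M_N(1)$ cannot be replaced by a larger number.
\item[(ii)] For every $\beta\le1$, the ratio $M_N(\beta)/(N-1)$ is strictly decreasing in $N$, and
\begin{equation}\label{eq:sandwich}
L(\beta)(N-1)<M_N(\beta)\le L(\beta)N+1.
\end{equation}
Moreover, $\frac52<L(\beta)<\frac{29}{10}$ for $0\le\beta\le1$.
\end{enumerate}
\end{theorem}

Thus an estimate $M_N(\beta)\ge cN-O(1)$, uniform in $\beta\in[0,1)$, holds if and only if $c\le L(1)$.

Calanchi and Ruf treated the exponent $\beta=1$ differently, by passing to the weight $\widetilde w=(\log\frac e{|x|})^{N-1}$. They showed in \cite{CRN} that
\begin{equation}\label{eq:double}
\sup_{u\in W^{1,N}_{0,\mathrm{rad}}(B,\widetilde w),\ \|u\|_{\widetilde w}\le1}\int_B\exp\Big(Ne^{\omega_{N-1}^{1/(N-1)}|u|^{N/(N-1)}}\Big)\dd x<\infty,
\end{equation}
and that the factor $N$ is sharp. Our method also gives extremals for this inequality, for which we know of no earlier existence result.

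\begin{theorem}\label{thm:double}
The supremum \eqref{eq:double} is attained for every $N\ge2$.
\end{theorem}

We now compare our approach with earlier work. The expression in \eqref{eq:constraint1} appears in \cite{O,OOP} as the limiting normalization of certain test functions, which yields the lower bound in Theorem~\ref{thm:optimal}(i) for those functions. We show that nothing is lost in this limit. The main new tool is a comparison between dimensions (Proposition~\ref{prop:dimension}), whose upper half comes from using the exponent itself as the independent variable. The upper bound for $L(0)$ follows from a decomposition into level sets. For attainment we follow the scheme of Carleson and Chang. Lemma~\ref{lem:local} is a localized form of their key estimate. Its proof uses the Gibbs measure, as in \cite{LS}, and a log-sum argument of the kind used in \cite{Rao}.

\begin{remark}
Parts (i) and (ii) of Theorem~\ref{thm:optimal} are proved below for the one-dimensional problem with any real exponent $p>1$ in place of $N$. The optimal constants are characterized variationally; we have no closed form for them. We also do not address uniqueness of extremals, which is known for $N=2$, $\beta=0$ \cite{LS,CZZ}.
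\end{remark}

Section~\ref{sec:profiles} places all these problems in one family and compares its members. Sections~\ref{sec:upper} and~\ref{sec:test} contain the explicit upper and lower estimates. Section~\ref{sec:conc} deals with concentration, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Profiles and comparison of dimensions}\label{sec:profiles}

The parameters $a,b\ge0$ will stand for $1/(N-1)$ and $1-\beta$. For $a>0$ we write $p=1+1/a$, $q=1+a$ and
\[
Q_a(y)=\frac{e^{ay}-1}a,\qquad K_a(v)=\Big(\frac{1+av}{q}\Big)_+^p=\Big(1+\frac{v-1}p\Big)_+^p .
\]
We also set $Q_0(y)=y$ and $K_0(v)=e^{v-1}$. The function $K_a$ is convex, and $K_a(v)\ge v$ with equality only at $v=1$. Moreover, $K_a(v)$ is nonincreasing in $a$, while $Q_a(y)$ is strictly increasing in $a$ if $y\ne0$.

\begin{definition}
The class $\cP_{a,b}$ of \emph{profiles} consists of the locally absolutely continuous $g:\R\to\R$ such that
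\[
D_g(\tau):=-Q_b(g(\tau))-\int_\tau^\infty e^{bg}K_a(g')\ge0\quad\text{for all }\tau\in\R.
\]
If $a>0$, a profile is called \emph{regular} when $-1/a\le g'\le1$. We put
\[
F_a(g)=\int_0^\infty e^{xQ_a(g(\log x))}\dd x,\qquad m(a,b)=\sup_{g\in\cP_{a,b}}F_a(g).
\]
\end{definition}

Profiles are nonpositive, $\cP_{a,b}$ is invariant under translations of $\tau$, and $L(\beta)=m(0,1-\beta)$. Since $D_g'=e^{bg}(K_a(g')-g')\ge0$, it suffices to check the constraint as $\tau\to-\infty$. The same identity shows that every profile satisfies
\begin{equation}\label{eq:deficit}
-g(\tau)\ge-Q_b(g(\tau))\ge\int_{-\infty}^\tau e^{bg}\big(K_a(g')-g'\big)+\int_\tau^\infty e^{bg}K_a(g').
\end{equation}

\begin{lemma}\label{lem:regular}
If $a>0$, every $g\in\cP_{a,b}$ has a regular majorant in $\cP_{a,b}$.
\end{lemma}

\begin{proof}
Let $g_1(\tau)=\max_{\sigma\le\tau}[g(\sigma)-(\tau-\sigma)/a]$. The maximum exists because $g\le0$. Then $g_1$ is locally absolutely continuous and $g_1'\ge-1/a$. We have $g_1'=g'$ a.e.\ on $\{g_1=g\}$, and $K_a(g_1')=0$ elsewhere. If $\sigma$ realizes the maximum, it follows that $D_{g_1}(\tau)\ge D_g(\sigma)\ge0$.

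Next let $g_2(\tau)=\max_{\sigma\ge\tau}[g_1(\sigma)-(\sigma-\tau)]$, so that $-1/a\le g_2'\le1$. Each component of $\{g_2>g_1\}$ has a finite right endpoint, and on it $g_2'=1$ and $D_{g_2}$ is constant. On a bounded component, the integral of $e^{bg_2}K_a(g_2')$ equals the increment of $Q_b(g_1)$, which is at most the integral of $e^{bg_1}K_a(g_1')$. Hence $D_{g_2}\ge D_{g_1}\ge0$ on $\{g_2=g_1\}$, and so $D_{g_2}\ge0$ everywhere.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $a,b>0$, let $g$ be locally absolutely continuous, and set
\begin{equation}\label{eq:eta}
\eta(s)=s^{1/q}e^{bg(\tau)/p},\qquad s=(e^\tau/a)^b.
\end{equation}
Then $g\in\cP_{a,b}$ if and only if $\eta(0+)=0$ and $\int_0^\infty(\eta')_+^p\dd s\le1$. Furthermore,
\begin{equation}\label{eq:reduction}
M_N(\beta)=(N-1)\,m\Big(\frac1{N-1},1-\beta\Big)\quad\text{for all }\beta\le1,
\end{equation}
and the left-hand side is attained if the right-hand side is.
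\end{lemma}

\begin{proof}
From $s\eta'/\eta=(1+ag')/q$ we get $(\eta')_+^p\dd s=be^{bg}K_a(g')\dd\tau$, so that
\[
bD_g(\tau)=1-\frac{\eta(s)^p}{s^{p-1}}-\int_s^\infty(\eta')_+^p .
\]
This gives one implication, and H\"older's inequality on $(0,s)$ gives the other.

Let $p=N$ and $b=1-\beta>0$. The formula $u(x)=\alpha_{N,\beta}^{-1/\gamma_{N,\beta}}\eta\big((N\log\frac1{|x|})^b\big)$ gives $\|u\|_{w_\beta}=\|\eta'\|_{L^N}$. As in \cite[Lemma~2.2]{OOP}, the density of $C_0^\infty(0,\infty)$ in $L^N$ then identifies $W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ with $\{\eta:\eta(0)=0,\ \eta'\in L^N\}$. The functional in \eqref{eq:M} becomes $\int_0^\infty\exp(|\eta(t^b)|^{q/b}-t)\dd t$, which equals $F_a(g)/a$ under \eqref{eq:eta}. The supremum may be restricted to positive nondecreasing $\eta$: replace $\eta$ by $(1-\eps)\int_0^s|\eta'|+\eps\min(s,1)$ and use Fatou's lemma. Conversely, regular profiles give nondecreasing $\eta$. The assertions follow from Lemma~\ref{lem:regular}.

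For $\beta=1$, put $e^{g(\tau)}=\phi(t)^N/t^{N-1}$ with $t=e^\tau/a$. Then $K_a(g')=(t\phi'/\phi)^N$, condition \eqref{eq:constraint1} reads $D_g\ge0$, and the integral in \eqref{eq:M1} is $F_a(g)/a$. We conclude again by Lemma~\ref{lem:regular}.
\end{proof}

In the next lemma, the monotonicity in $b$ is that of \cite{Nguyen}, extended to the endpoints.

\begin{lemma}\label{lem:mono}
If $0\le a\le a'$ and $0\le b\le b'$, then $\cP_{a,b}\subset\cP_{a',b'}$ and $m(a,b)\le m(a',b')$.
\end{lemma}

\begin{proof}
The dependence on $a$ follows from the monotonicity of $K_a$ and $Q_a$. Given $g\in\cP_{a,b}$, define $\varrho$ by $Q_b(\varrho)=Q_b(g)+D_g$. Then $g\le\varrho\le0$, $\varrho(\infty)=0$ and $\varrho'=e^{b(g-\varrho)}K_a(g')\ge e^{b'(g-\varrho)}K_a(g')$. Therefore
\begin{equation}\label{eq:mono}
\int_\tau^\infty e^{b'g}K_a(g')\le\int_\tau^\infty e^{b'\varrho}\varrho'=-Q_{b'}(\varrho(\tau))\le-Q_{b'}(g(\tau)),
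\end{equation}
that is, $g\in\cP_{a,b'}$.
\end{proof}

\begin{proposition}\label{prop:dimension}
For $a>0$ and $b\ge0$ we have $m(a,b)\le(1+a)\,m(0,b)+a$.
\end{proposition}

\begin{proof}
Let $g\in\cP_{a,b}$, and assume first that
\begin{equation}\label{eq:strict}
\sigma:=\frac{1+ag'}q>0\ \text{ a.e.},\qquad \tau+ag(\tau)\to\infty\ \text{ as }\tau\to\infty.
\end{equation}
Then $\hat\tau=\tau+ag(\tau)-\log q$ is an increasing bijection of $\R$ with locally absolutely continuous inverse. Define $\hat g(\hat\tau)=qg(\tau)$. We have $\mathrm d\hat\tau=q\sigma\dd\tau$ and
\[
\hat g'-1=\frac1a\Big(1-\frac1\sigma\Big)\le\frac{\log\sigma}a .
\]
Consequently,
\[
e^{(b/q)\hat g}K_0(\hat g')\dd\hat\tau\le q\,e^{bg}K_a(g')\dd\tau,\qquad Q_{b/q}(\hat g)=qQ_b(g),
\]
so that $\hat g\in\cP_{0,b/q}\subset\cP_{0,b}$. Write $x=e^\tau$, $\hat x=e^{\hat\tau}$ and $\psi=xQ_a(g)$. Then
\[
\psi=\frac{q\hat x-x}a=q\hat x\,\frac{1-e^{-ag}}a\le\hat x\hat g .
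\]
Since $\mathrm dx=q\dd\hat x-a\dd\psi$ and $\psi\to0$ as $x\to0$, we obtain
\[
F_a(g)=\int_0^\infty e^\psi\dd x\le qF_0(\hat g)+a\le q\,m(0,b)+a.
\]

By Lemma~\ref{lem:regular} and Fatou's lemma, it remains to approximate a regular $g$ pointwise by profiles satisfying \eqref{eq:strict}. Define $g_*$ by $g_*=\tau-q$ for $\tau\le1$ and $1+ag_*'=q/\tau$ for $\tau>1$. It belongs to $\cP_{a,0}\subset\cP_{a,b}$ and satisfies \eqref{eq:strict}. In the variable $z=Q_{b/p}(g)$, both
\[
e^{bg/p}=1+bz/p\qquad\text{and}\qquad e^{bg/p}(1+ag')=1+bz/p+az'
\]
are affine, so $D_g(\tau)$ is concave. Hence $z_\eps=(1-\eps)z+\eps z_*$ defines a profile $g_\eps$ with $1+ag_\eps'>0$, and $g_\eps\to g$ as $\eps\to0$. The second condition in \eqref{eq:strict} holds for $g_\eps$ because $Q_{b/q}(\tau+ag)$ is also affine in $z$.
\end{proof}

\section{The upper bound in infinite dimension}\label{sec:upper}

\begin{lemma}\label{lem:c}
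For every $T>0$, $c(T):=T\int_0^1x^{Tx}\dd x<1.7$.
\end{lemma}

\begin{proof}
Termwise integration gives $c(T)=\sum_{k\ge1}(-1)^{k-1}(T/k)^k$, whence
\[
c(5)=1.6791\ldots,\qquad c(6)=1.6866\ldots,\qquad c(7)=1.6693\ldots
\]
Let $V(u)=|\{x\in(0,1):-x\log x<u\}|$. As $-x\log x$ is strictly concave, $V'$ increases on $(0,1/e)$, and it vanishes for $u>1/e$. So $V'-1.68$ changes sign at most twice. A Laplace transform has no more real zeros than the transformed function has sign changes \cite[Part~V, Chapter~1]{PS}. Thus
\[
c(T)-1.68=T\int_0^\infty e^{-Tu}\big(V'(u)-1.68\big)\dd u
\]
has at most two zeros. They lie in $(5,6)$ and $(6,7)$, so $c<1.68$ outside $[5,7]$. Since $c(T)/T$ is log-convex, $(\log c)''\ge-1/25$ on $[5,7]$. Interpolation between consecutive integers gives $c\le1.687\,e^{1/200}<1.7$ there.
\end{proof}

For a measurable set $E\subset(0,\infty)$, put
\[
r_E(x)=\int_{E\cap(x,\infty)}\frac{\mathrm ds}s,\qquad d_E(x)=|(0,x)\setminus E|.
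\]

\begin{lemma}\label{lem:sets}
If $r_E$ is finite and $\mu,\nu>0$, then
\[
\int_0^\infty e^{-\mu xr_E(x)-\nu d_E(x)}\dd x\le\frac{1.7}\mu+\frac1\nu .
\]
\end{lemma}

\begin{proof}
By scaling, let $\mu=1$, and write $r=r_E$. We have $\int_{E^c}e^{-\nu d_E}\le1/\nu$. For $Y<\infty$, the function $e^{-\nu d_E}\one_{(0,Y)}$ is an average of the functions $\one_{(0,X)}$, $X\le Y$. So it suffices to prove that
\[
\int_0^X\big(e^{-xr(x)}-\one_{E^c}(x)\big)\dd x\le1.7\quad\text{for all }X>0.
\]
Replacing $E$ by $E\cap(0,X)$ does not decrease this integral, so we assume that $E\subset(0,X)$. The case $|E|=0$ is trivial. Since $|E|=\int_0^\infty r$, the integral equals
\[
\int_0^\infty k(x,r(x))\dd x,\qquad\text{where}\quad k(x,\rho)=e^{-x\rho}-1+\rho .
\]
For $\rho\ge0$, the function $k$ is nonincreasing in $x$ and convex in $\rho$, and $k(x,0)=0$. Also $k(x,r(x))>0$ for small $x$. Let $x_1$ be the first zero of $k(x,r(x))$, and put $r_1=r(x_1)$ and $T=x_1e^{r_1}$.

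For $x<x_1$ we have $r(x)\le\log(T/x)$, and $k(x,\cdot)$ increases on $[r(x),\infty)$. Hence $k(x,r(x))\le k(x,\log(T/x))$.

If $r_1=0$, there is no contribution from $x>x_1$. Otherwise $k(x,\rho)\le0$ whenever $x\ge x_1$ and $0\le\rho\le r_1$. For $x>x_1$ we have $0\le-xr'(x)\le1$, and so $x\ge x^*:=Te^{-r(x)}\ge x_1$. Therefore
\[
\int_{x_1}^\infty k(x,r)\dd x\le\int_{x_1}^\infty xk(x,r)(-r')\dd x\le\int_{x_1}^\infty x^*k(x^*,r)(-r')\dd x=\int_{x_1}^Tk\Big(x,\log\frac Tx\Big)\dd x .
\]
In both cases the whole integral is at most $\int_0^Tk(x,\log(T/x))\dd x=c(T)<1.7$.
\end{proof}

\begin{proposition}\label{prop:upper}
$m(0,1)\le\dfrac{0.49}{0.7-\log1.7}<2.9$.
\end{proposition}

\begin{proof}
Let $g\in\cP_{0,1}$. In this proof $g$ and $g'$ are evaluated at $\log x$. Put
\[
R(x)=1-\int_{\log x}^\infty e^{g+g'-1}\ge e^g,\qquad \sigma(x)=\frac{xR'(x)}{R(x)}=\frac{e^{g+g'-1}}{R(x)}.
\]
The nonnegative function $x(\log R-g)$ has derivative $\sigma-1-\log\sigma$, and $-\log R(x)=\int_x^\infty\sigma\dd s/s$. Hence
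\[
-xg\ge x\int_x^\infty\sigma\,\frac{\mathrm ds}s+\int_0^x(\sigma-1-\log\sigma)\dd s .
\]
Let $E_z=\{\sigma>z\}$. Since $\sigma\ge\int_0^1\one_{E_z}\dd z$ and $\sigma-1-\log\sigma\ge\int_0^1\frac{1-z}z\one_{E_z^c}\dd z$, we get
\[
-xg\ge\int_0^1\Phi_z(x)\dd z,\qquad \Phi_z(x)=xr_{E_z}(x)+\frac{1-z}z\,d_{E_z}(x).
\]
For any positive probability density $w$ on $(0,1)$, Jensen's inequality and Lemma~\ref{lem:sets} now give
\[
F_0(g)\le\int_0^1w(z)\int_0^\infty e^{-\Phi_z(x)/w(z)}\dd x\dd z\le\int_0^1w(z)^2\Big(1.7+\frac z{1-z}\Big)\dd z .
\]
We take $w$ proportional to $(1.7+\frac z{1-z})^{-1}$. The integral of this function over $(0,1)$ is $(0.7-\log1.7)/0.49=0.3456\ldots$, and the result follows.
\end{proof}

\section{The test profile}\label{sec:test}

In this section $x=e^\tau$. Let $C=0.19878$ and
\[
G(x)=-\log x-C+\frac3{20}x^2+\frac18x^8,\qquad \Delta_N=\frac{0.078}N\Big(1-\frac1{6N}\Big).
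\]

\begin{lemma}\label{lem:admissible}
As functions of $\tau$, $-G\in\cP_{0,0}$ and $\Delta_N-G\in\cP_{1/(N-1),0}$.
\end{lemma}

\begin{proof}
Both functions have derivative $1-\xi$, where $\xi=\frac3{10}x^2+x^8$. For $\theta>0$, expanding $\exp(-\frac3{10}\theta x^2)$ gives
\[
\mathcal C(\theta):=-\lim_{\tau\to-\infty}\Big(\tau+\int_\tau^\infty e^{-\theta\xi}\Big)
=\frac18\Big(\gamma_E+\log\theta+\sum_{j\ge1}(-1)^{j-1}c_j\theta^{3j/4}\Big),
\]
where $\gamma_E=0.577215\ldots$ is Euler's constant and $c_j=(\frac3{10})^j\Gamma(j/4)/j!$. We have
\[
c_1=1.087682\ldots,\quad c_2=0.079760\ldots,\quad c_3=0.005514\ldots,\quad c_4=0.0003375 .
\]
The series for $\mathcal C(1)$ and $\mathcal C''(1)$ alternate with decreasing terms from $j=2$ on. Hence
\begin{gather*}
\mathcal C(1)\ge\tfrac18(\gamma_E+c_1-c_2+c_3-c_4)>C,\\
I:=\int_\R\xi^2e^{-\xi}\dd\tau=-\mathcal C''(1)\ge\tfrac18\big(1+\tfrac3{16}c_1+\tfrac34c_2-\tfrac{45}{16}c_3\big)>0.156 .
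\end{gather*}
The first inequality shows that $-G\in\cP_{0,0}$. For the second assertion, it suffices to prove that
\[
\delta:=\int_\R\Big(e^{-\xi}-\big(1-\tfrac\xi N\big)_+^N\Big)\dd\tau\ge\Delta_N .
\]
Regard $\tau$ as a function of $\xi$. Since $\log\xi$ is convex in $\tau$, the function $h(\xi)=\xi\tau'(\xi)$ is decreasing. We compute the area $\delta$ by horizontal slices and use $\log\frac y{1-e^{-y}}\ge\frac y2-\frac{y^2}{24}$:
\[
\delta=\int_0^\infty\Big[\tau(\xi)-\tau\big(N(1-e^{-\xi/N})\big)\Big]e^{-\xi}\dd\xi\ge\int_0^\infty h(\xi)\Big(\frac\xi{2N}-\frac{\xi^2}{24N^2}\Big)e^{-\xi}\dd\xi .
\]
Here $\int h\xi e^{-\xi}\dd\xi=I$. Chebyshev's integral inequality for the probability measure $\xi e^{-\xi}\dd\xi$ gives $\int h\xi^2e^{-\xi}\dd\xi\le2I$. Thus $\delta\ge\frac I{2N}(1-\frac1{6N})>\Delta_N$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $L(1)>\frac52$, and $M_N(1)>\frac52N-1$ for every $N\ge2$.
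\end{proposition}

\begin{proof}
Let $y$ be the continuous piecewise affine function on $[0,1.3]$ with the nodes and values listed below.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$j$&0&1&2&3&4&5&6&7&8\\\hline
$x_j$&0&0.05&0.2&0.5&0.7&0.9&1&1.2&1.3\\
$y(x_j)$&85&34&13&16&32&63&62&3&0\\
$2400A_j$&&153&963&3708&7040&18488&14248&16688&444\\
$G_j$&&3.4083&1.9092&0.8285&0.3501&0.1360&0.0736&0.1375&0.4981
\end{tabular}
\end{center}
Here $A_j=\int_{x_{j-1}}^{x_j}xy\dd x$, and $G_j$ is an upper bound for $A_j^{-1}\int_{x_{j-1}}^{x_j}xyG\dd x$. These integrals are elementary. On each interval, $xyG$ has the primitive $yP'-y'P$, where
\[
P(x)=\frac{x^3}6\Big(\frac56-C-\log x\Big)+\frac{3x^5}{400}+\frac{x^{11}}{880},
\]
and $y\log y$ has the primitive $y^2(2\log y-1)/(4y')$. We find
\[
Z:=\int y=38.05,\qquad A:=\sum_jA_j=\frac{61732}{2400},\qquad\int y\log y<136.888,
\]
and therefore
\[
\Theta:=\frac{Z^2}A\exp\Big(-1-\frac1Z\int y\log y\Big)>0.5671 .
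\]
With $\mu_k=A^{-1}\sum_jA_jG_j^k$ and $W(a)=A^{-1}\sum_jA_je^{-aG_j}$, the table gives
\begin{equation}\label{eq:moments}
\mu_1<0.2264,\qquad\mu_2>0.1544,\qquad\mu_3<0.2484,\qquad W(\tfrac12)>0.902 .
\end{equation}

Let $g\in\cP_{a,0}$ be one of the profiles of Lemma~\ref{lem:admissible}. We translate it by $\log T$ and apply Jensen's inequality with the density $y/Z$:
\[
m(a,0)\ge T\int_0^\infty e^{TxQ_a(g)}\dd x\ge TZ\exp\Big(\frac TZ\int xyQ_a(g)-\frac1Z\int y\log y\Big).
\]
The choice $T=-Z/\int xyQ_a(g)$ yields $m(a,0)\ge-\Theta A/\int xyQ_a(g)$. For $a=0$ we obtain $L(1)\ge\Theta/\mu_1>2.504$. For $a=1/(N-1)$, Jensen's inequality on each interval gives
\begin{equation}\label{eq:lower}
M_N(1)\ge\frac\Theta{1-e^{a\Delta_N}W(a)} .
\end{equation}

Let $N\ge4$, so that $a\le\frac13$. Then $W(a)\ge1-a\mu_1>0.92$, $\Delta_N\ge0.07475\,\frac a{1+a}$ and $\frac{5+3a}{2(1+a)}\ge\frac94$. Using $e^{a\Delta_N}\ge1+a\Delta_N$, the cubic Taylor bound for $W$, and \eqref{eq:moments}, we get
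\begin{align*}
\Big(\frac52N-1\Big)\big(1-e^{a\Delta_N}W(a)\big)
&\le\frac{5+3a}2\Big(\frac{1-W(a)}a-\Delta_NW(a)\Big)\\
&\le\frac{5+3a}2\big(0.2264-0.0772a+0.0414a^2\big)-0.154a\\
&=0.566-0.0074a-0.0123a^2+0.0621a^3<0.566<\Theta .
\end{align*}
By \eqref{eq:lower}, this proves the claim for $N\ge4$. For $N=3$ we have $\Delta_3>0.0245$, and \eqref{eq:lower} gives $M_3(1)>0.5671/(1-0.902\cdot1.01225)>6.5$.

For $N=2$ we use a simpler profile. Let $\phi(x)=x-x^5/5$ for $x\le1$ and $\phi(x)=\frac45$ for $x\ge1$, and put $e^g=\frac75\phi^2/x$. For $a=1$ and $b=0$, the substitution $s=x^4$ gives
\[
D_g(-\infty)=\int_0^1\frac{10-6s}{(5-s)^2}\dd s-\log\frac75=6\log\frac54-1-\log\frac75>0 .
\]
Thus $g\in\cP_{1,0}$, and translation by $\log10$ gives $M_2(1)\ge10\int_0^\infty e^{14\phi^2-10x}\dd x$. The means of $10x-14\phi^2$ over the five consecutive intervals of length $\frac15$ in $[0,1]$ are less than $0.82$, $1.70$, $1.56$, $0.80$ and $0.55$. By Jensen's inequality,
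\[
M_2(1)\ge2\big(e^{-0.82}+e^{-1.70}+e^{-1.56}+e^{-0.80}+e^{-0.55}\big)+e^{-1.04}>4.\qedhere
\]
\end{proof}

\section{Concentration and compactness}\label{sec:conc}

Fix $a>0$. With $\Psi$ the digamma function, put
\[
H=\Psi(p)-\Psi(1)=\int_0^1\frac{1-(1-u)^{p-1}}u\dd u=-\int_0^1\log(1-n^a)\dd n .
\]
For $p=N$ this is $1+\frac12+\dots+\frac1{N-1}$.

\begin{lemma}\label{lem:local}
Let $g\in\cP_{a,b}$, and let $I\subset\R$ be a bounded measurable set on which $g\ge-\delta$. Then $\kappa\int_Ie^{\kappa g}\dd\tau\le ae^{H+b\delta}$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
Assume that $Z=\int_Ie^{\kappa g}>0$, and put $f=\one_Ie^{\kappa g}/Z$ and $n(\tau)=\int_\tau^\infty f$. For $0\le n\le1$, the minimum of $K_a(v)-nv$ over $v$ is $\ell(n)=(n-n^{1+a})/a\ge0$. Integrating \eqref{eq:deficit} against $f$, we obtain
\[
-\int fg\ge\int_\R e^{bg}\big(K_a(g')-ng'\big)\ge e^{-b\delta}\int_I\ell(n).
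\]
Let $\kappa'=\kappa e^{-b\delta}$. Since $-f\log f-y\le-f(1+\log y)$ for $y>0$,
\[
\log Z=\int_If(\kappa g-\log f)\le\int_I\big(-f\log f-\kappa'\ell(n)\big)\le-1-\int_0^1\log\big(\kappa'\ell(n)\big)\dd n=H+\log\frac a{\kappa'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $b_k\to b$, and let $g_k\in\cP_{a,b_k}$ be regular profiles with $\liminf F_a(g_k)>a(1+e^H)$. Then a subsequence converges locally uniformly to some $g\in\cP_{a,b}$, and $F_a(g_k)\to F_a(g)<\infty$ along it.
\end{lemma}

\begin{proof}
Fix $\bar b>\sup b_k$, so that $g_k\in\cP_{a,\bar b}$. Suppose first that, along a subsequence, there are $\tau_k\to\infty$ with $g_k(\tau_k)\to0$. Put
\[
\eta_k(s)=s^{1/q}\exp\big(\bar b\,g_k(\tau_k+\bar b^{-1}\log s)/p\big).
\]
By Lemma~\ref{lem:reduction}, $\|(\eta_k')_+\|_p\le1$ and $\int_0^1(\eta_k')_+\ge\eta_k(1)\to1$. Uniform convexity gives $(\eta_k')_+\to\one_{(0,1)}$ in $L^p$. Hence $\eta_k(s)\le\min(s,1)+o(1)s^{1/q}$, that is,
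\begin{equation}\label{eq:localize}
e^{\bar bg_k(\tau_k+\theta)/p}\le\min\big(e^{\bar b\theta/p},e^{-\bar b\theta/q}\big)+o(1)\quad\text{uniformly in }\theta\in\R .
\end{equation}
Fix $\delta>0$ and let $I_k=\{\tau:|\tau-\tau_k|\le\delta,\ g_k(\tau)\ge-\delta\}$. By \eqref{eq:localize}, $g_k\to-\infty$ pointwise, and $g_k\le-c(\delta)<0$ outside $I_k$ for large $k$. By dominated convergence, the complement of $I_k$ contributes $\int_0^\infty e^{-x/a}\dd x+o(1)=a+o(1)$ to $F_a(g_k)$. On $I_k$ we have $e^\tau Q_a(g_k)\le\kappa g_k$ and $e^\tau\le e^{(2+a)\delta}\kappa$, where $\kappa=e^{\tau_k-(1+a)\delta}$. By Lemma~\ref{lem:local}, $I_k$ contributes at most $ae^{H+(2+a+\bar b)\delta}$. For small $\delta$ this contradicts the hypothesis.

Hence there are $\tau_0$ and $c>0$ such that $g_k\le-c$ on $[\tau_0,\infty)$ for all large $k$. The integrands of $F_a(g_k)$ then have a common integrable majorant. The $g_k$ are uniformly Lipschitz, and $g_k(0)$ is bounded, since otherwise $F_a(g_k)\to a$ along a subsequence. So a subsequence converges locally uniformly to some $g$, with $g_k'\to g'$ weakly-$*$ in $L^\infty$, and $F_a(g_k)\to F_a(g)<\infty$. As $K_a$ is convex and nonnegative, lower semicontinuity gives $g\in\cP_{a,b}$.
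\end{proof}

To exceed the level $a(1+e^H)$ for every $a>0$, we use the functions of Bliss \cite{Bliss}. In our variables they are rescalings of
\[
U(\zeta)=H+\zeta-p\log(1+e^\zeta),\qquad\text{for which}\quad\int_\R e^U\dd\zeta=ae^H.
\]
We have $K_a(U')=(1+e^\zeta)^{-p}$, and the substitution $u=e^\zeta/(1+e^\zeta)$ gives $D_U(-\infty)=0$ when $b=0$. Consequently,
\begin{equation}\label{eq:bubble}
\eps\,U\Big(\frac{\tau-\tau_0}\eps\Big)\in\cP_{a,0}\quad\text{for all }\eps>0,\ \tau_0\in\R .
\end{equation}

\begin{lemma}\label{lem:gap}
$m(a,0)>a(1+e^H)$.
\end{lemma}

\begin{proof}
Let $g$ be given by \eqref{eq:bubble} with $\tau_0=-\log\eps$, so that $x=e^{\eps\zeta}/\eps$. Since $Q_a\ge-1/a$, the region $x\le1/(2\eps)$ contributes at least $a-O(\eps^2)$ to $F_a(g)$. On $|\zeta|\le\eps^{-1/4}$, the integrand with respect to $\zeta$ is the exponential of
\[
\eps\zeta+e^{\eps\zeta}Q_{a\eps}(U)=U+\eps\Big(\zeta(1+U)+\frac a2U^2\Big)+O\big(\eps^2(1+|\zeta|)^3\big).
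\]
Let $\mathbb E$ denote the mean with respect to the density $e^U/(ae^H)$, which decays exponentially. From $e^y\ge1+y$ we get
\[
F_a(g)\ge a+ae^H(1+\eps\lambda)-O(\eps^2),\qquad\lambda=\mathbb E\Big[\zeta(1+U)+\frac a2U^2\Big].
\]
To compute $\lambda$, we differentiate the logarithm of
\[
\int_\R e^{(1+r)U+s\zeta}\dd\zeta=e^{(1+r)H}\,\frac{\Gamma(1+r+s)\,\Gamma((p-1)(1+r)-s)}{\Gamma(p(1+r))}
\]
at $r=s=0$. Using $\Psi(p-1)=\Psi(p)-a$ and $\Psi'(p-1)=\Psi'(p)+a^2$, we find $\mathbb EU=-1$ and
\[
\mathbb E[\zeta(1+U)]=\Psi'(1)-(p-1)\Psi'(p)-a,\qquad\mathbb EU^2=2+\Psi'(1)-(2p-1)\Psi'(p).
\]
Therefore
\[
\lambda=\big(\Psi'(1)-p\Psi'(p)\big)+\frac a2\big(\Psi'(1)-\Psi'(p)\big).
\]
Both terms are positive, because $p\Psi'(p)=\int_0^\infty\frac{u/p}{1-e^{-u/p}}\,e^{-u}\dd u$ is strictly decreasing in $p$. It remains to take $\eps$ small.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

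\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By \eqref{eq:reduction}, we may work with $m(a,b)$ for $a>0$ and $b\ge0$.

\emph{Attainment.} Lemmas~\ref{lem:mono} and~\ref{lem:gap} give $m(a,b)>a(1+e^H)$. By Lemma~\ref{lem:compact}, applied to a maximizing sequence of regular profiles, $m(a,b)$ is finite and is attained at a regular profile.

\emph{Continuity.} Let $b_k\to b$. Lemma~\ref{lem:compact}, applied to the maximizers, gives $\limsup m(a,b_k)\le m(a,b)$. If $b=0$, the reverse inequality follows from Lemma~\ref{lem:mono}. If $b>0$, let $g\in\cP_{a,b}$ and $\theta_k=b_k/b$. Then $\theta_k^{-1}g(\theta_k\,\cdot)\in\cP_{a,b_k}$, and Fatou's lemma gives $\liminf m(a,b_k)\ge F_a(g)$.

\emph{Strict monotonicity in $b$.} Suppose that $b<b'$ and $m(a,b)=m(a,b')$. A regular maximizer $g$ for $b$ is then also one for $b'$. Let $\eta$ be given by \eqref{eq:eta} with $b'$ in place of $b$. We must have
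\[
b'\int_\R e^{b'g}K_a(g')=\int_0^\infty(\eta')^p=1,
\]
since otherwise a multiple of $\eta$ would do better. Letting $\tau\to-\infty$ in \eqref{eq:mono}, we see that $g=\varrho$ a.e.\ on $\{K_a(g')>0\}$. Equivalently, $D_g=0$ a.e.\ on this set, where $D_g$ is computed with $b$. Now $D_g$ is nonnegative and nondecreasing, $g'=1$ a.e.\ where $D_g=0$, and $g\le0$. So there is $\tau_0\in\R$ such that $g'=1$ for $\tau<\tau_0$ and $K_a(g')=0$ for $\tau>\tau_0$. This means that $\eta$ is a multiple of $\min(s,s_0)$ for some $s_0>0$.

Replace $\eta$ by its chord on $[s_0-\eps,s_0+\eps]$. The energy decreases by $c\eps$ with $c>0$, while the functional decreases by $O(\eps^2)$. Multiplication by $(1-c\eps)^{-1/p}$ restores the energy and raises the functional by at least $c'\eps$ with $c'>0$. This contradicts maximality and completes the proof of (i).

\emph{Dependence on the dimension.} If $0<a<a'$ and $g$ attains $m(a,b)$, then $m(a',b)\ge F_{a'}(g)>F_a(g)=m(a,b)$. Together with Lemma~\ref{lem:mono} and Proposition~\ref{prop:dimension}, this gives
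\[
m(0,b)\le m(a/2,b)<m(a,b)\le(1+a)\,m(0,b)+a .
\]
Division by $a=1/(N-1)$ yields \eqref{eq:sandwich}. Finally, Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\frac52<L(1)\le L(\beta)\le L(0)<\frac{29}{10}$ for $0\le\beta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Proposition~\ref{prop:lower} and Theorem~\ref{thm:optimal},
\[
\frac52N-1<M_N(1)<M_N(\beta)\le L(\beta)N+1<\frac{29}{10}N+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $a=1/(N-1)\le1$ and write $u(x)=\omega_{N-1}^{-1/N}\eta(\log\log\frac e{|x|})$. Then $\|u\|_{\widetilde w}=\|\eta'\|_{L^N}$, and the integral in \eqref{eq:double} equals $e^N|B|\,J(\eta)$, where
\[
J(\eta)=\int_0^\infty\exp\big(Ne^{|\eta|^q}-Ne^s\big)\,Ne^s\dd s .
\]
As in Lemma~\ref{lem:reduction}, we have to maximize $J$ under the conditions $\eta(0)=0$ and $\|\eta'\|_{L^N}\le1$, and it suffices to consider $\eta^q=se^{ag(\log s)}$ with $g\in\cP_{a,1}$ regular. Note that $J(0)=1$.

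We first show that
\begin{equation}\label{eq:doublegap}
\sup J>1+e^H .
\end{equation}
Take $g$ from \eqref{eq:bubble} with $\tau_0=\log S$ and $1/\eps=aNSe^S$, where $S$ is large. Since $U(\zeta)\ge\zeta$ near $-\infty$, we have $\eta^q\ge s^qS^{-a}$ for $s\le S/2$. Hence $(0,S/2)$ contributes at least $1+cS^{-a}-O(e^{-S})$ to $J(\eta)$, with $c>0$. Now let $s=Se^{\eps\zeta}$ with $|\zeta|\le S$, and put $\theta=se^s/(Se^S)=1+O(Se^{-S})$. Then
\[
Ne^{\eta^q}-Ne^s\ge Ne^s(\eta^q-s)\ge aNse^sg=\theta U(\zeta),\qquad Ne^s\dd s=\frac\theta a\dd\zeta .
\]
So this region contributes at least $e^H-O(S^2e^{-S})$, and \eqref{eq:doublegap} follows.

Let $(\eta_k)$ be a maximizing sequence given by regular profiles $g_k$, and put $\chi_k(s)=s-\eta_k(s)^q\ge0$. Suppose that $\chi_k\ge c>0$ on a fixed half-line for all large $k$. Then the integrands of $J(\eta_k)$ have a common integrable majorant, and any weak limit of $(\eta_k)$ is a maximizer. Otherwise, along a subsequence, there are $s_k=e^{\tau_k}\to\infty$ with $\chi_k(s_k)\to0$, that is, $g_k(\tau_k)=o(1/s_k)$. We show that this is impossible.

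The function $2K_a(v)-v$ has a positive minimum on $[-1/a,1]$, and the $g_k$ are uniformly Lipschitz. Adding the inequalities \eqref{eq:deficit} at $\tau$ and at $\tau_k$, we get
\[
1-e^{g_k(\tau)}+o(1/s_k)\ge\Big|\int_{\tau_k}^\tau e^{g_k}\big(2K_a(g_k')-g_k'\big)\Big|\ge c\min(1,|\tau-\tau_k|).
\]
Fix $\delta\in(0,1)$. If $s=e^\tau\ge1$ and $|s-s_k|\ge\delta$, then $|\tau-\tau_k|\ge\delta/(2s_k)$. For large $k$ it follows that
\[
\chi_k(s)\ge as\big(1-e^{g_k(\tau)}\big)\ge\frac{ac}2\,s\min(1,|\tau-\tau_k|)\ge\frac{ac\,\delta}{4e}.
\]
Thus $\chi_k$ is bounded away from zero on $[1,\infty)\setminus I_k$, where $I_k=\{s:|s-s_k|\le\delta,\ \chi_k(s)\le\delta\}$. Also $\eta_k\to0$ pointwise, by \eqref{eq:localize} with $\bar b=1$. By dominated convergence, the complement of $I_k$ contributes $1+o(1)$ to $J(\eta_k)$.

On $I_k$ we have $g_k=O(1/s_k)$. With $\kappa=aNs_ke^{s_k-3\delta}$ and $k$ large, we therefore have on $I_k$
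\[
Ne^{\eta_k^q}-Ne^s\le-Ne^{s_k-2\delta}\chi_k\le\kappa g_k,\qquad Ne^s\dd s\le\frac{e^{5\delta}\kappa}a\dd\tau .
\]
By Lemma~\ref{lem:local}, $I_k$ contributes at most $e^{H+6\delta}$. Letting $\delta\to0$, we obtain $\limsup J(\eta_k)\le1+e^H$, which contradicts \eqref{eq:doublegap}.
\end{proof}

\end{document}
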